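\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thrm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{quest}{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathbb F}
\newcommand{\UU}{\mathbb U}
\newcommand{\A}{\mathcal A}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\hh}{\widehat h}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}
\renewcommand{\phi}{\varphi}
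\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\renewcommand{\refname}{Bibliography}

\title{The Mordell--Lang conjecture in nilpotent towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety without isotrivial factors over the function field $K$ of a complex curve. Let $\Omega_s$ be the maximal $s$-step nilpotent extension of $K$ unramified outside a given finite set. We show that $A(\Omega_s)$ has the Northcott property, with a quasi-polynomial bound: at most $\exp((\log H)^a)$ of its points have N\'eron--Tate height $\le H$.

We deduce the Mordell--Lang conjecture for $A(\Omega_s)$: the Zariski closure of any subset of this group is a finite union of translates of abelian subvarieties. For $s=1$ both statements follow from a recent finite generation theorem of Dolce and Tropeano. Our argument works for every $s$ and needs no information on the rank.

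As a further application, we obtain Siegel's theorem on integral points over $\Omega_s$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Rational points in towers}

Let $B$ be a smooth projective complex curve, $K=\CC(B)$ its function field and $S\subset B$ a finite set. Denote by $\Omega\subset\overline K$ the maximal extension of $K$ unramified outside $S$. It contains the tower
\[
K\subseteq\Omega_1\subseteq\Omega_2\subseteq\ldots\subseteq\Omega,
\]
where $\Omega_s$ is the compositum of the finite Galois subextensions whose group is nilpotent of class at most $s$. For $B=\mathbb P^1$ and $S=\{0,\infty\}$, for instance, $\Omega_1$ is the union of the fields $\CC(t^{1/n})$.

Let $A$ be an abelian variety over $K$ \emph{without isotrivial factors}, which means that the $\overline K/\CC$-trace of $A_{\overline K}$ is zero. Fix a symmetric ample line bundle on $A$ and let $\hh\colon A(\overline K)\to\R$ be its N\'eron--Tate height. Over a finite extension $K'$ of $K$ there are three basic finiteness theorems:
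\begin{itemize}
\item[(N)] $A(K')$ has finitely many points of bounded height;
\item[(MW)] $A(K')$ is finitely generated;
\item[(ML)] the Zariski closure of any subset of $A(K')$ is a finite union of translates of abelian subvarieties.
\end{itemize}
The first two are due to Lang and N\'eron \cite{LN}. The third is the Mordell--Lang conjecture over function fields, see \cite{Bui92,Hru}.

The problem of extending such theorems to infinite towers with fixed branch locus goes back to Silverman \cite{Sil} and Ellenberg \cite[Question 1]{Ell}, who asked about (MW) for elliptic curves. Ellenberg proved it for certain $\Z_p$-towers, under hypotheses on $p$ and on a Galois action. Abelian towers were settled only recently. Using reduction modulo primes, Dolce and Tropeano \cite{DT} showed that $A(\Omega_1)$ is finitely generated, and deduced Mordell's conjecture over $\Omega_1$. Properties (N) and (ML) over $\Omega_1$ also follow from their theorem. They showed moreover that both boundedness of the rank and Mordell's conjecture can fail in a tower of Galois covers of $2$-power degree. Such a tower lies in $\bigcup_s\Omega_s$.

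This leaves the fields $\Omega_s$ with $2\le s<\infty$. We prove that (N) and (ML) hold over all of them.

\subsection{Main results}

Our first result is a quantitative form of (N).

\begin{mainthm}[see Theorem \ref{count}]\label{A}
Let $A$ be an abelian variety over $K$ without isotrivial factors, $S\subset B$ a finite set and $s\ge1$. There exists $a>0$ such that for all $H\ge3$
\[
\#\{P\in A(\Omega_s)\mid \hh(P)\le H\}\le\exp\big((\log H)^a\big).
\]
\end{mainthm}

For comparison, a finitely generated group of rank $r$ has about $H^{r/2}$ points of height at most $H$. Theorem \ref{A} is the main ingredient of our second result.

\begin{mainthm}[see subsection \ref{proof B}]\label{B}
Under the same assumptions, let $X\subseteq A_{\overline K}$ be a closed subvariety. Then $X\cap A(\Omega_s)$ is covered by finitely many translates of abelian subvarieties contained in $X$.
\end{mainthm}

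The method also applies to integral points and to ramified covers of $A$ (Theorem \ref{hyperbolic}). We single out the following consequences.

\begin{maincor}\label{C}
Let $A$, $S$ and $s$ be as above.
\begin{itemize}
\item[(i)] $A(\Omega_s)$ is the direct sum of a finite group and a free abelian group.
\item[(ii)] If $A$ is an elliptic curve, it has only finitely many $S$-integral points over $\Omega_s$.
\end{itemize}
\end{maincor}

We do not prove (MW): we do not know whether $A(\Omega_s)$ has finite rank when $s\ge2$. For this reason Theorem \ref{B} cannot be obtained by quoting the Mordell--Lang theorem for groups of finite rank.

\begin{rmk}
Theorem \ref{A} fails without a bound on the nilpotency class. Indeed, the $2$-power torsion of the Legendre curve generates a pro-$2$ extension of $\CC(t)$ unramified outside $\{0,1,\infty\}$. It fails for constant $A$, since all constant points have height zero. It also fails in positive characteristic, already for $s=1$, because of Ulmer's points on the Legendre curve \cite{Ulm}.
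\end{rmk}

Here is an outline of the proof of Theorem \ref{A}. All points of $A(\Omega_s)$ are holomorphic sections over one Riemann surface, a covering of $B\setminus S$ with nilpotent deck group $N$. If there are too many points of height at most $H$, two of them are very close over a large ball in $N$. We show that their difference $P$ must then vanish.

Where $P$ is small it has a distinguished logarithm $\sigma$. Up to a flat summand, $\sigma$ is a section of a negatively curved bundle, so $\log\|\sigma\|$ is strictly subharmonic. Hence $-\log\|\sigma\|$ is bounded below in terms of the time a random walk needs to leave the region where $P$ is small. A symmetric walk needs infinite expected time to leave a half-space, even if it starts next to the boundary. Therefore smallness spreads across the boundary of any half-space. Only half-spaces coming from the abelianisation of $N$ are available here. They suffice, because the deeper terms of the lower central series are distorted in $N$.

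Passing from half-spaces to balls is a familiar device. For $\Z^d$ it appears in the work of Bieri and Strebel on metabelian groups \cite{BS} and of Boyle and Lind on expansive actions \cite{BL}. Distortion is used in a related way by Cyr, Franks, Kra and Petite \cite{CFKP}; see also \cite{Pru} for the Heisenberg group. The estimate for the exit time is a variant of Sparre Andersen's argument \cite{SA}. We measure points by the partial heights of Xie and Yuan \cite{XY}. The deduction of Theorem \ref{B} uses the differential algebra of Manin and Buium \cite{Man,Bui92}; Manin maps were applied to height bounds, for example, in \cite{Bui94}.

\subsection{Organisation of the paper}

Section \ref{hodge} recalls what we need about abelian schemes and their logarithms. In Section \ref{potential} we study a random walk on the hyperbolic plane. Section \ref{nilpotent} is purely group-theoretic and contains the only step, apart from polynomial growth, in which nilpotency is used. Theorem \ref{A} is proved in Section \ref{northcott}. Theorem \ref{B} and Corollary \ref{C} are proved in Section \ref{subvarieties}. Section \ref{conclusion} lists some questions.

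\medskip
\textbf{Conventions.} The letters $C$ and $c$ denote positive constants which may change from line to line. They depend only on $A$, $S$, $s$ and on choices made once and for all. A constant that also depends on a logarithm $\sigma$ is written $C_\sigma$. Distances, discs and areas in the upper half-plane $\HH$ are hyperbolic.

\section{Preliminaries from Hodge theory}\label{hodge}

\subsection{The setting}\label{setting}

Enlarging $S$, or replacing $K$ by a finite extension and $S$ by its preimage, can only enlarge $\Omega_s$ and $\Omega$. It multiplies $\hh$ by a constant. We may therefore assume that $A\neq0$, that $\#S\ge3$, and that $A$ extends to an abelian scheme $\A$ over $U:=B\setminus S$ with unipotent local monodromies.

Write $U=\Gamma\backslash\HH$, where $\Gamma$ is free of rank $d\ge2$, and fix $z_0\in\HH$. Let $\Gamma=\Gamma_1\supset\Gamma_2\supset\ldots$ be the lower central series and put
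\[
N:=\Gamma/\Gamma_{s+1}.
\]
A point $P\in A(\Omega)$ is a section of $\A$ over a finite cover $U'=\Gamma'\backslash\HH$, with $\Gamma'$ normal in $\Gamma$. If $P\in A(\Omega_s)$, we can take $\Gamma'\supseteq\Gamma_{s+1}$.

Let $E$ be the relative Lie algebra of $\A$; we use the same letter for its pull-back to $\HH$. Let $V$ be the period lattice, which is a $\Gamma$-module. Each fibre $E_z$ is identified with $V_\R$ as a real vector space. We regard sections of $E$ over $\HH$ as maps $\sigma\colon\HH\to V_\R$ and write $d\sigma$ for the differential of such a map. Constant maps are holomorphic sections.

The polarisation defines the Hodge norm $|\cdot|_z$ on $V_\R$, and $|\gamma v|_{\gamma z}=|v|_z$. We drop the subscript in $|\sigma(z)|$ and $|d\sigma(z)|$. The Schwarz lemma for the period map gives
\begin{equation}\label{schwarz}
|v|_{z}\le e^{C\dist(z,z')}|v|_{z'}.
\end{equation}

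\subsection{The Fujita decomposition}

Let $V_0\subseteq V_\R$ be the largest submodule on which $\Gamma$ acts through a relatively compact group.

\begin{thrm}[Deligne, Fujita, Koll\'ar]\label{fujita}
There is an orthogonal decomposition $V_\R=V_0\oplus V_1$ of real variations of Hodge structure, and hence a holomorphic decomposition $E=E_0\oplus E_1$, such that:
\begin{itemize}
\item[(i)] $V_0$ is defined over a number field, $V\cap V_0=0$, and the Hodge norm on $V_0$ does not depend on $z$;
\item[(ii)] the canonical extension $\overline E_1$ of $E_1$ to $B$ has ample dual.
\end{itemize}
\end{thrm}

Let us indicate the sources. The module $V_\R$ is semisimple and $V_0$ is a sum of isotypic components. So $V_0$ is defined over a number field, and it is a subvariation with constant Hodge structure \cite[Proposition 1.13]{Del87}. The group $\Gamma$ acts on $V\cap V_0$ through a finite quotient. By the theorem of the fixed part \cite[Section 4]{Del71}, a non-zero $V\cap V_0$ would give an isotrivial factor of $A$. Item (ii) is the splitting of the Hodge bundle into a flat unitary part and an ample part \cite{Fuj,Kol,CD}.

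We write $v=v_0+v_1$ and $\sigma=\sigma_0+\sigma_1$ for the components.

\begin{lemma}\label{liouville}
There exists $\kappa>0$ such that $|v_1|_{\gamma z_0}\ge(2+|v_0|)^{-\kappa}$ for all non-zero $v\in V$ and all $\gamma\in\Gamma$.
\end{lemma}
\begin{proof}
We may assume that $\gamma=1$ and $|v_1|_{z_0}\le1$. The space $V_0$ is cut out by finitely many linear forms with algebraic coefficients. One of them, say $\lambda$, does not vanish on $v$. Liouville's inequality gives $|\lambda(v)|\ge c|v|_{z_0}^{-C}\ge c(1+|v_0|)^{-C}$, while $|\lambda(v)|\le C|v_1|_{z_0}$.
\end{proof}

An ample bundle on a curve has a Griffiths positive metric \cite{CF}. We fix the dual metric $\|\cdot\|$ on $\overline E_1$. There is then a K\"ahler form $\omega$ on $B$ such that
\begin{equation}\label{curvature}
\sqrt{-1}\,\partial\overline\partial\log\|\sigma_1\|\ge\omega
\end{equation}
for every non-zero local holomorphic section $\sigma_1$ of $E_1$. By Schmid's norm estimates \cite{Sch}, the norms $\|\cdot\|$ and $|\cdot|$ on $E_{1,z}$ differ by a factor of at most $Ce^{C\dist(z,\Gamma z_0)}$.

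\subsection{Logarithms and heights}

A \emph{logarithm} of $P\in A(\Omega)$ is a holomorphic section $\sigma$ of $E$ over $\HH$ with $\exp\sigma=P$. Two logarithms of $P$ differ by an element of $V$. Thus $|d\sigma|$ depends only on $P$ and descends to $U'$.

Up to a constant factor, $|d\sigma|^2$ times the area form is the pull-back under $P$ of the Betti form, a smooth $(1,1)$-form on $\A$. Its integral computes the N\'eron--Tate height \cite[Theorem B]{GV}:
\begin{equation}\label{height}
\frac1{[\Gamma:\Gamma']}\int_{U'}|d\sigma|^2=c\,\hh(P).
\end{equation}
For a compact set $W\subset U$ the \emph{partial height} $h_W(P)$ is defined by the left-hand side, with the integral taken only over the preimage of $W$ (cf. \cite{XY}). Clearly $h_W\le C\hh$.

\begin{lemma}\label{logs}
Let $\sigma$ be a logarithm of $P\in A(\Omega)$.
\begin{itemize}
\item[(i)] For every $z\in\HH$, the value $|d\sigma(z)|^2$ is at most $C$ times the integral of $|d\sigma|^2$ over the unit disc around $z$.
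\item[(ii)] $|\sigma(z)|\le C_\sigma e^{C\dist(z,z_0)}$.
\item[(iii)] If $\sigma_1=0$, then $P=0$.
\end{itemize}
\end{lemma}
\begin{proof}
\textit{(i)}. Choose a symplectic basis of $V_\R$ in which the period matrix $\Pi$ equals $\sqrt{-1}\cdot\mathrm{Id}$ at $z$. By the Schwarz lemma, $\Pi$, its derivative and $(\operatorname{Im}\Pi)^{-1}$ are bounded on the unit disc, uniformly in $z$. If $\sigma=(\sigma',\sigma'')$ in this basis, then $\sigma'+\Pi\sigma''$ is a holomorphic function. This remains true after subtracting from $\sigma$ its mean value over the disc. The Poincar\'e inequality then bounds the $L^2$-norm of this function by that of $d\sigma$. Cauchy's estimates bound its value and its derivative at $z$, and hence $d\sigma(z)$.

\textit{(ii)}. The unit disc around $z$ maps to $U'$ with multiplicity at most $Ce^{C\dist(z,z_0)}$. By (i) and (\ref{height}) we get $|d\sigma(z)|\le C_\sigma e^{C\dist(z,z_0)}$. Now integrate along the geodesic from $z_0$ to $z$, using (\ref{schwarz}).

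\textit{(iii)}. For $\gamma\in\Gamma'$ the difference $\sigma(\gamma z)-\gamma\sigma(z)$ belongs to $V\cap V_0=0$. So $\sigma$ descends to $U'$. For every $n$, the map $\exp(\sigma/n)$ is a holomorphic section of the finite \'etale cover $[n]^{-1}(P)\to U'$, and is therefore algebraic. Thus $P$ is divisible by every integer in $A(\CC(U'))$. This group is finitely generated \cite{LN}, so $P=0$.
\end{proof}

\section{Potential theory on the hyperbolic plane}\label{potential}

\subsection{Excursions into the cusps}

Choose small horocyclic neighbourhoods of the cusps of $U$, whose preimages in $\HH$ are open horodiscs at mutual distance greater than $2$, none containing $z_0$. Let $T\subset\HH$ be the complement of these horodiscs. The action of $\Gamma$ on $T$ is cocompact. Fix a bounded measurable fundamental set $F\subset T$ containing $z_0$.

Consider the random walk on $\HH$ which moves from $z$ to a uniformly distributed point of the unit disc around $z$. Start it at $X_0=z\in T$, and write $\PP_z$ and $\EE_z$ for probability and expectation. Let $X_1,X_2,\ldots$ be its subsequent visits to $T$. Let $\ell_i\ge1$ be the number of steps between $X_{i-1}$ and $X_i$, and define $\gamma_i\in\Gamma$ by $X_i\in\gamma_iF$.

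\begin{lemma}\label{excursions}
\begin{itemize}
\item[(i)] $\PP_z(\ell_1>j)\le Ce^{-cj}$, uniformly in $z\in T$.
\item[(ii)] There is a finite symmetric set $\Sigma\subset\Gamma$, containing $1$ and a free basis, such that always
\[
\gamma_i=\gamma_{i-1}\,\alpha p^k\beta,\qquad \alpha,p,\beta\in\Sigma,\quad 0\le k\le Ce^{\ell_i},
\]
and the points $\gamma_{i-1}\alpha p^jz_0$, $0\le j\le k$, lie within distance $\ell_i+C$ of $X_i$.
\end{itemize}
\end{lemma}
\begin{proof}
The walk cannot pass from one horodisc to another without visiting $T$.

\textit{(i)}. Suppose that the first step enters a horodisc, which we normalise to be $\{y>1\}$. After this step $y\le e$. The function $y^{1/2}$ is strictly superharmonic, and real affine maps multiply it by constants. So its mean over any unit disc is $\lambda$ times its value at the centre, for a fixed $\lambda<1$. By Markov's inequality, the probability that $y>1$ after $j$ further steps is at most $e^{1/2}\lambda^j$.

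\textit{(ii)}. If $\ell_i=1$, then $\gamma_{i-1}^{-1}\gamma_i$ lies in a fixed finite set, and we take $k=0$. Otherwise $X_{i-1}$ and $X_i$ are within distance $1$ of the same horodisc. Choose one horodisc $O$ above each cusp. The horodiscs within distance $1$ of $F$ have the form $\alpha O$, with $\alpha$ in a finite set. Thus $\gamma_{i-1}\alpha O=\gamma_i\alpha'O$ for some $O$, $\alpha$, $\alpha'$. This gives the formula, with $\beta=(\alpha')^{-1}$ and $p$ a generator of the stabiliser of $O$.

We have $\dist(z_0,p^kz_0)\le\ell_i+C$. Since $p$ is parabolic, $\dist(z_0,p^jz_0)$ increases with $j\ge1$ and is at least $2\log j-C$. The remaining assertions follow.
\end{proof}

We call the sequence
\[
\gamma_{i-1},\ \gamma_{i-1}\alpha,\ \gamma_{i-1}\alpha p,\ \ldots,\ \gamma_{i-1}\alpha p^k,\ \gamma_i
\]
the \emph{$i$-th track}. It is a path in the Cayley graph of $(\Gamma,\Sigma)$. Any homomorphism $\Gamma\to\R$ is monotone along it, except possibly on the first and the last edge.

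\subsection{Exit times from half-spaces}

\begin{lemma}\label{exit}
Let $\phi\colon\Gamma\to\R$ be a homomorphism and $\tau:=\min\{i\mid\phi(\gamma_i)<\phi(\gamma_0)\}$. Put $f_n(z):=\EE_z\min(\tau,n)$. Then $f_n$ is $\Gamma$-invariant, and for all $n\ge1$
\[
\int_Ff_n^2\ge n\cdot\area(F).
\]
\end{lemma}
\begin{proof}
The transition density $k(z,z')$ of the chain $(X_i)$ is $\Gamma$-invariant. It is also symmetric, since the density of the original walk is symmetric and excursions can be reversed. Put $q_j(z):=\PP_z(\tau>j)$, so that $f_n=\sum_{j<n}q_j$.

Give $T^{m+1}$ the measure with density $\prod_{i=1}^mk(X_{i-1},X_i)$. Its quotient by the diagonal action of $\Gamma$ has mass $\area(F)$. For $0\le j\le m$ consider the $\Gamma$-invariant set on which $\phi(\gamma_j)=\min_{i}\phi(\gamma_i)$. We compute its mass on the fundamental set $\{X_j\in F\}$. By symmetry of $k$, it equals $\int_Fq_jq_{m-j}$. These $m+1$ sets cover $T^{m+1}$, hence
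\[
\area(F)\le\sum_{j=0}^m\int_Fq_jq_{m-j}.
\]
Summing over $m=0,\ldots,n-1$ proves the lemma.
\end{proof}

\subsection{Subharmonic functions}

\begin{lemma}\label{drift}
There exists $c_0>0$ with the following property. Let $\sigma$ be a logarithm of a point of $A(\Omega)$ with $\sigma_1\neq0$, and put $u:=\log\|\sigma_1\|$. Then
\[
u(z)\le\EE_zu(X_\theta)-c_0\,\EE_z\theta
\]
for every $z\in T$ and every bounded stopping time $\theta$ of the process $(X_i,\ell_i)$.
\end{lemma}
\begin{proof}
By (\ref{curvature}), the mean of $u$ over the unit disc around any point $z$ is at least $u(z)$. If $z\in T$, it is at least $u(z)+c_0$, by cocompactness. So the expected value of $u$ after $\min(\ell_1,j)$ steps is at least $u(z)+c_0$, for every $j\ge1$.

By Lemma \ref{logs}(ii) we have $u\le C_\sigma+C\dist(\cdot,z_0)$, and $\ell_1$ is integrable. We can therefore let $j\to\infty$ by Fatou's lemma, and obtain $\EE_zu(X_1)\ge u(z)+c_0$. If $u(z)>-\infty$, it follows that $u(X_i)-c_0i$ is a submartingale, and we apply the optional stopping theorem. If $u(z)=-\infty$, there is nothing to prove.
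\end{proof}

\begin{lemma}\label{L2}
Let $D$ be a disc and $G$ a measurable set, both relatively compact in an open disc $D'$. There exists $c>0$ such that $\sup_Dv\le-c\|v\|_{L^2(G)}$ for every subharmonic $v\le0$ on $D'$.
\end{lemma}
\begin{proof}
If $\sup_Dv=0$, then $v=0$ by the maximum principle. Otherwise we rescale so that $\sup_Dv=-1$. The subharmonic functions $v\le0$ with this normalisation form a relatively compact subset of $L^2_{\mathrm{loc}}(D')$ \cite[Theorems 3.2.12 and 3.2.13]{Hor}.
\end{proof}

\section{Half-spaces in nilpotent groups}\label{nilpotent}

We write $|x|$ for the word length with respect to $\Sigma$, in $N$ and in its quotients, and put $B_R:=\{x\in N\mid|x|\le R\}$. Two standard facts will be used \cite[Chapter 14]{DK}.
\begin{itemize}
\item The group $N$ has polynomial growth. We fix an integer $q$ with $\sum_{x\in N}(1+|x|)^{-q}<\infty$.
\item Put $N_j:=\Gamma/\Gamma_{j+1}$, and let $\|\cdot\|$ be a norm on its central free abelian subgroup $\Gamma_j/\Gamma_{j+1}$. The word length in $N_j$ of an element $\zeta$ of this subgroup is comparable to $\|\zeta\|^{1/j}$.
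\end{itemize}

The free basis contained in $\Sigma$ identifies $N_1$ with $\Z^d\subset\R^d$. A \emph{direction} is a linear form $\phi$ on $\R^d$ of Euclidean norm one. We also view it as a homomorphism on $N$ and on $\Gamma$. Let $c_1\ge1$ bound the Euclidean norms of the images of the elements of $\Sigma$. Define the \emph{half-ball}
\[
B^\phi_r(x):=\{xy\mid |y|\le r,\ \phi(y)\ge1\}\subset N.
\]

Consider the following \emph{$r$-game}. A token lies at $x\in N$. In each move we choose a direction $\phi$, and an opponent moves the token to any point of $B_r^\phi(x)$.

\begin{prop}\label{game}
There exists $a_1\ge1$ such that, for all $r\ge2$ and $x\in N$, we can force the token from $x$ into $B_{r^{a_1}}$ in at most $r^{a_1}|x|$ moves.
\end{prop}
\begin{proof}
We prove the statement for the image of the token in $N_j$, by induction on $j$. The game is invariant under left translations, so the centre of the target ball can be any point. Since $r\ge2$, constant factors can be absorbed into powers of $r$.

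\medskip
\textbf{Step 1.} \textit{The abelian case.} Let $v\in\Z^d$ be the position, and suppose that $\|v\|\ge c_1^2r^2$ in the Euclidean norm. Choose $\phi=-\langle v/\|v\|,\cdot\rangle$. The new position $v'$ satisfies
\[
\|v'\|^2\le\|v\|^2-2\|v\|+c_1^2r^2\le\|v\|^2-\|v\|.
\]
So each move decreases the norm by at least $1/2$, until it drops below $c_1^2r^2$.

\medskip
\textbf{Step 2.} \textit{Following a path modulo the centre.} Let $j\ge2$, and suppose that the statement holds for $N_{j-1}$ with $r^{a_1}=\rho$. Let $x=g_0,g_1,\ldots,g_n=1$ be a geodesic in $N_j$, where $n=|x|\ge1$. We bring the token successively to positions $x=x_0,x_1,\ldots,x_n$ such that $x_i$ is within distance $\rho$ of $g_i$ in $N_{j-1}$. Each stage takes at most $\rho(\rho+1)$ moves. Write
\[
x_i=g_iy_i\zeta_i,\qquad |y_i|\le\rho,\quad\zeta_i\in\Gamma_j/\Gamma_{j+1},\quad y_0=\zeta_0=1.
\]

\textbf{Step 3.} \textit{Estimating the central error.} Since the $\zeta_i$ are central,
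\[
x_i^{-1}x_{i+1}=y_i^{-1}(g_i^{-1}g_{i+1})y_{i+1}\cdot\zeta_i^{-1}\zeta_{i+1}.
\]
Hence $\zeta_i^{-1}\zeta_{i+1}$ has word length at most $r\rho(\rho+1)+2\rho+1$, and norm at most $r^C$. It follows that $\|\zeta_n\|\le nr^C$. As $j\ge2$, we obtain $|x_n|\le r^{b}n^{1/2}$ for a constant $b$.

If $n\ge4r^{2b}$, this gives $|x_n|\le n/2$. Repeating the procedure, we reach the ball of radius $4r^{2b}$ after at most $2n\rho(\rho+1)$ moves in total.
\end{proof}

\section{The Northcott property}\label{northcott}

\subsection{Small logarithms}

Fix an integer $m\ge(1+c_1)\sqrt d$ and three open discs $D\subset D'\subset D''$ centred at $z_0$, as follows. The disc $D$ contains $g\overline F$ for all $g\in\Sigma$. The disc $D'$ contains $g^m\overline D$ for all $g\in\Sigma$. The radius of $D''$ exceeds that of $D'$ by $1$. Let $W\subset U$ be the image of $\overline{D''}$.

\begin{df}
Let $P\in A(\Omega_s)$, $x\in N$, and let $\gamma\in\Gamma$ be a lift of $x$.
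\begin{itemize}
\item A logarithm $\sigma$ of $P$ is \emph{$(t,\epsilon)$-small at $\gamma$} if $|\sigma_0|\le t$ and $|\sigma_1|\le\epsilon$ on $\gamma D$. The point $P$ is \emph{$(t,\epsilon)$-small at $x$} if it has such a logarithm.
\item The point $P$ is \emph{$M$-bounded at $x$} if $|d\sigma|\le M(1+|y|)^q$ on $\gamma\widetilde yD'$ for every $y\in N$ and every lift $\widetilde y$ of $y$.
\end{itemize}
\end{df}

These properties of $P$ do not depend on the lifts, because $\Gamma_{s+1}$ permutes the logarithms of $P$ and preserves the norms. We put
\[
\epsilon(M):=\exp\big(-(\log M)^2\big).
\]

\begin{lemma}\label{unique}
Let $M$ be sufficiently large and $g\in\Sigma$. Suppose that logarithms $\sigma$ and $\sigma'$ of $P$ are $(M^4,\epsilon(M))$-small at $\gamma$ and at $\gamma g$ respectively. Then $\sigma=\sigma'$.
\end{lemma}
\begin{proof}
Both discs contain $\gamma z_0$. Thus $v=\sigma-\sigma'\in V$ satisfies $|v_0|\le2M^4$ and $|v_1|_{\gamma z_0}\le2\epsilon(M)$. For large $M$, Lemma \ref{liouville} forces $v=0$.
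\end{proof}

The next proposition says that smallness spreads across the boundary of a half-ball, with a gain in precision.

\begin{prop}\label{halfspace}
There exist constants $M_0$, $a_2$ and $C_1$ with the following property. Let $M\ge M_0$, $t\le M^2$ and $r=(\log M)^{a_2}$. Let $P\in A(\Omega_s)$ be $M$-bounded at $x$. Suppose that for some direction $\phi$ it is $(t,\epsilon(M))$-small at every point of $B^\phi_r(x)$. Then $P$ is $(t+C_1M,\epsilon(M)^4)$-small at $x$.
\end{prop}
\begin{proof}
Replacing $P$ by a Galois conjugate, we may assume that $x=1$.

\medskip
\textbf{Step 1.} \textit{Choosing the logarithm.} Some element $g$ of the free basis, or its inverse, has $\phi(g)\ge d^{-1/2}$. Put $\gamma_0:=g^m$, so that $\phi(\gamma_0)\ge1+c_1$. For large $M$ the image of $\gamma_0$ lies in $B_r^\phi(1)$. Let $\sigma$ be the logarithm which is $(t,\epsilon(M))$-small at $\gamma_0$.

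We have $\gamma_0D\subset D'$ and $|d\sigma|\le M$ on $D'$. The norm on $V_0$ is constant, so on $D'$
\begin{equation}\label{first}
|\sigma_0|\le t+C_1M,\qquad|\sigma_1|\le CM.
\end{equation}
It remains to improve the second bound on $D$. We may assume that $\sigma_1\neq0$, and put $u:=\log\|\sigma_1\|$.

\medskip
\textbf{Step 2.} \textit{Stopping the walk.} Put $n:=\lceil(\log M)^5\rceil$ and start the walk at $z\in\gamma_0F$. By Lemma \ref{excursions}(i) there is $L\le C\log n$ such that
\[
\PP_z\big(\max_{i\le n}\ell_i>L\big)\le\frac1n,\qquad\EE_z\max_{i\le n}\ell_i\le C\log n.
\]
Let $\tau$ be as in Lemma \ref{exit}, let $\nu$ be the first index with $\ell_\nu>L$, and put $\theta:=\min(\tau,\nu,n)\ge1$. Then
\begin{equation}\label{theta}
\EE_z\theta\ge f_n(z)-1,\qquad\EE_z\ell_\theta\le C\log n.
\end{equation}

Let $1\le i<\theta$. At both ends of the $i$-th track we have $\phi\ge\phi(\gamma_0)$. Since $\phi$ is monotone on its middle part, $\phi\ge\phi(\gamma_0)-c_1\ge1$ on the whole track. The elements of the track have word length at most $m+Cne^L\le n^C$. We choose $a_2$ so that this is at most $r$.

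Then the first $\theta-1$ tracks form a path starting at $\gamma_0$ whose image lies in $B_r^\phi(1)$. Applying Lemma \ref{unique} to each edge of this path, we see that our logarithm $\sigma$ is $(t,\epsilon(M))$-small at $\gamma_{\theta-1}$. In particular, $|\sigma_1(X_{\theta-1})|\le1$.

\medskip
\textbf{Step 3.} \textit{The last excursion.} Join $X_{\theta-1}$ to $X_\theta$ by the broken geodesic through the points $\gamma z_0$, where $\gamma$ runs over the $\theta$-th track. This curve lies in the union of the discs $\gamma D$. By Lemma \ref{excursions}(ii), it has length at most $Ce^{\ell_\theta}$ and stays within distance $\ell_\theta+C$ of $X_\theta$. Along it,
\[
|d\sigma|\le M(1+r+Ce^{\ell_\theta})^q.
\]
We may assume that $r\le M$. Integrating and using (\ref{schwarz}), we get
\[
u(X_\theta)\le C\log M+C\ell_\theta.
\]
Now Lemma \ref{drift} and (\ref{theta}) yield
\begin{equation}\label{second}
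u(z)\le C\log M-c_0f_n(z)\qquad\text{for all }z\in\gamma_0F.
\end{equation}

\textbf{Step 4.} \textit{Passing to the disc $D$.} By (\ref{first}) and (\ref{second}), for a suitable $C$ the subharmonic function $v:=u-C\log M$ satisfies $v\le0$ on $D'$ and $v\le-c_0f_n$ on $\gamma_0F$. Lemma \ref{exit} gives $\|v\|_{L^2(\gamma_0F)}\ge c\sqrt n$. There are only finitely many possibilities for $\gamma_0$, so Lemma \ref{L2} gives
\[
\sup_Du\le C\log M-c(\log M)^{5/2}.
\]
The norms $\|\cdot\|$ and $|\cdot|$ are comparable on $D$. Hence $|\sigma_1|\le\epsilon(M)^4$ on $D$ when $M$ is large.
\end{proof}

\subsection{Unique continuation}

For $H\ge3$ and $R\ge2$ put
\[
M_R:=(HR)^{4q+4},\qquad r_R:=(\log M_R)^{a_2},\qquad t_R:=R^3M_R.
\]
Note that $2t_R\le M_R^2$ and $M_{2R}\le M_R^2$. The second inequality gives $\epsilon(M_R)^4\le\epsilon(M_{2R})$. We assume that $M_0$ is large enough for Lemma \ref{unique}.

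Put $R_0:=\lceil(\log H)^{a_3}\rceil$. For $R\ge R_0$ we have $\log M_R\le(4q+4)(R^{1/a_3}+\log R)$ and $R\ge(\log 3)^{a_3}$. We can therefore choose $a_3$, independently of $H$, so that for all $R\ge R_0$
\begin{equation}\label{scales}
M_R\ge M_0,\qquad r_R\ge2,\qquad R\ge C_1,\qquad R\ge4r_R^{a_1}.
\end{equation}

\begin{prop}\label{continuation}
Let $P\in A(\Omega_s)$ be $H$-bounded at $1$, and $(1,\epsilon(M_{R_0}))$-small at every point of $B_{R_0}$. Then $P=0$.
\end{prop}
\begin{proof}
We show by induction that, for $R=R_0,2R_0,4R_0,\ldots$, the point $P$ is $(t_R,\epsilon(M_R))$-small at every point of $B_R$. Suppose that this holds for $R$. Write $M=M_R$ and $r=r_R$, and let $x\in B_{2R}$.

Play the $r$-game from $x$. Make one arbitrary move, and then follow Proposition \ref{game}. By (\ref{scales}), the token reaches $B_R$ after at most $1+3Rr^{a_1}\le R^2$ moves, and it never leaves $B_{R^3}$. The point $P$ is $M$-bounded at every element of $B_{R^3}$, because $H(1+R^3)^q\le M$.

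We claim that $P$ is $(t_R+kC_1M,\epsilon(M))$-small at every position from which our strategy needs at most $k\le R^2$ further moves. For $k=0$ this is the induction hypothesis. If the strategy prescribes the direction $\phi$ at a position $x'$, then every point of $B_r^\phi(x')$ is a possible next position. So the claim for $k$ follows from the claim for $k-1$ by Proposition \ref{halfspace}. That proposition applies, since $t_R+R^2C_1M\le2t_R\le M^2$.

At least one move is made from $x$. Therefore $P$ is $(2t_R,\epsilon(M)^4)$-small at $x$, and in particular $(t_{2R},\epsilon(M_{2R}))$-small. This completes the induction.

For each $R=2^kR_0$ we now have a logarithm which is $(t_R,\epsilon(M_R))$-small at $1\in\Gamma$. Since $t_{2R}\le M_R^4$, Lemma \ref{unique} shows that it is the same logarithm $\sigma$ for all $R$. Hence $\sigma_1$ vanishes on $D$, and so on all of $\HH$. By Lemma \ref{logs}(iii), $P=0$.
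\end{proof}

\subsection{Proof of Theorem \ref{A}}

Since $h_W\le C\hh$, it is enough to prove the following.

\begin{thrm}\label{count}
There exists $a>0$ such that for all $H\ge3$
\[
\#\{P\in A(\Omega_s)\mid h_W(P)\le H\}\le\exp\big((\log H)^a\big).
\]
\end{thrm}
\begin{proof}
Let $\mathcal P$ be a finite set of such points. Choose a normal subgroup $\Gamma'\supseteq\Gamma_{s+1}$ of finite index such that all of them are defined over $\Gamma'\backslash\HH$.

\medskip
\textbf{Step 1.} \textit{Choosing a centre.} For $P\in\mathcal P$ and $x\in N$ let $e_P(x)$ be the integral of $|d\sigma|^2$ over $\gamma D''$, where $\gamma$ is a lift of $x$. This function factors through the finite group $\Gamma/\Gamma'$. The map $D''\to W$ has bounded multiplicity, so the mean of $e_P$ is at most $CH$. By the choice of $q$, the mean of
\[
e_P^*(x):=\sum_{y\in N}(1+|y|)^{-q}e_P(xy)
\]
is also at most $CH$. Hence there exists $x$ with $\sum_{P}e_P^*(x)\le CH\cdot\#\mathcal P$. After replacing $\mathcal P$ by a Galois conjugate, we may assume that $x=1$.

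At least half of the points of $\mathcal P$ satisfy $e_P^*(1)\le2CH$. Let $\mathcal P'$ be the set of these points. By Lemma \ref{logs}(i) there exists $H'$ with $3\le H'\le CH$ such that every $P\in\mathcal P'$ is $(H'/2)$-bounded at $1$. The difference of two such points is $H'$-bounded at $1$. From now on $R_0$ and $M:=M_{R_0}$ are the numbers attached to $H'$.

\medskip
\textbf{Step 2.} \textit{The box principle.} Let $\gamma$ be a lift of an element of $B_{R_0}$. Subtracting a suitable period, we find for each $P\in\mathcal P'$ a logarithm with $|\sigma|\le CM$ on $\gamma D'$. Transport it to $D'$ by $\gamma^{-1}$, and trivialise $E$ holomorphically near $\overline{D'}$.

Since $\overline D\subset D'$, such a section is determined on $D$, up to an error $\epsilon(M)$, by its first $C(\log M)^2$ Taylor coefficients. It is enough to know $C(\log M)^2$ binary digits of each coefficient. So $\mathcal P'$ splits into at most $\exp(C(\log M)^4)$ classes, and the difference of two points of one class has a logarithm of norm at most $\epsilon(M)$ on $\gamma D$.

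Do this for every element of $B_{R_0}$. If two points always fall into the same class, they are equal by Proposition \ref{continuation}. Therefore
\[
\#\mathcal P\le2\exp\big(C\cdot\#B_{R_0}\cdot(\log M)^4\big).
\]
Both $\#B_{R_0}\le CR_0^q$ and $\log M$ are bounded by fixed powers of $\log H$. Constants can be absorbed into the exponent $a$, because $\log H\ge\log3>1$.
\end{proof}

\section{Points on subvarieties}\label{subvarieties}

\subsection{The Manin map}

Let $h$ be the Weil height on $\overline K$: for $f\in K'$, it is the number of poles of $f$, counted with multiplicity and divided by $[K':K]$. Fix a non-zero derivation $\delta$ of $K/\CC$ and a basis $\omega_1,\ldots,\omega_g$ of invariant differentials on $A$. For each $i$ let $\mathcal L_i\in K[\delta]$ be a monic Picard--Fuchs operator annihilating the periods of $\omega_i$. Enlarging $S$, we may assume that all these data are regular on $U$.

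Manin \cite{Man} showed that
\[
\mu(P):=\big(\mathcal L_1\omega_1(\sigma),\ldots,\mathcal L_g\omega_g(\sigma)\big)
\]
defines a homomorphism of differential algebraic groups $\mu\colon A\to\mathbb G_a^g$ over $K$. Its kernel is finite-dimensional, since the Lie algebra of the kernel is given by the equations $\mathcal L_ix_i=0$.

\begin{lemma}\label{manin}
\begin{itemize}
\item[(i)] $h(\delta f)\le2h(f)+C$ for all $f\in\Omega$.
\item[(ii)] The coordinates of $\mu(P)$ have bounded height for $P\in A(\Omega)$.
\end{itemize}
\end{lemma}
\begin{proof}
\textit{(i)}. At a point above $U$, the derivation creates no new pole and raises the order of a pole by at most one. At a point above $S$ with ramification index $e$, it lowers the valuation by at most $Ce$.

\textit{(ii)}. The coordinates of $\mu(P)$ are regular on $U'$. Let $t$ be a local parameter at a point of $S$, and consider a vertical strip in a horodisc above this point. The Hodge norm of $\omega_i$ is at most $C|t|^{-C}$ \cite{Sch}. By Lemma \ref{logs}(ii), $|\sigma|$ grows in the strip at most like a power of $\log(1/|t|)$. Cauchy's estimates now give $|\mathcal L_i\omega_i(\sigma)|=O(|t|^{-C})$, with an exponent independent of $P$. So the polar divisor is bounded by a fixed multiple of the pull-back of $S$.
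\end{proof}

We need the differential algebraic form of the Mordell--Lang theorem \cite{Bui92,Hru}; see also \cite{Pil}.

\begin{thrm}[Buium, Hrushovski]\label{buium}
Let $\UU$ be a differentially closed field of characteristic zero. Let $A'$ be an abelian variety over $\UU$, no non-zero isogeny factor of which descends to the constants. Let $G\subseteq A'(\UU)$ be a finite-dimensional differential algebraic subgroup. If $Y\subseteq A'$ is an irreducible subvariety and $Y\cap G$ is Zariski dense in $Y$, then $Y$ is a translate of an abelian subvariety.
\end{thrm}

\subsection{Proof of Theorem \ref{B}}\label{proof B}

For a closed subvariety $X\subseteq A_{\overline K}$, let $X^\circ$ be the set of its points lying on no translate of a non-zero abelian subvariety contained in $X$. If $X$ is irreducible with finite stabiliser, then $X^\circ$ is open and dense in $X$ \cite{Kaw,Abr}. The following bound holds over the whole field $\Omega$.

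\begin{prop}\label{bounded}
Let $X\subseteq A$ be a closed subvariety defined over $K$. Then $\hh$ is bounded on $X^\circ\cap A(\Omega)$.
\end{prop}
\begin{proof}
Suppose that $P_n\in X^\circ\cap A(\Omega)$ and $h_n:=\hh(P_n)\to\infty$. Fix a non-principal ultrafilter on the set of indices. Let $\Omega^*\subseteq\overline K^*$ be the ultrapowers of $\Omega$ and $\overline K$, viewed as differential fields. Call $(f_n)\in\overline K^*$ \emph{negligible} if $h(f_n)/h_n\to0$ along the ultrafilter. By the usual height inequalities, the negligible elements form an algebraically closed field containing $K$.

By Lemma \ref{manin}(i), the negligible elements of $\Omega^*$ form a differential field. Let $\FF$ be its algebraic closure in $\overline K^*$. This is again a differential field, and all its elements are negligible. The point $P:=(P_n)$ does not belong to $A(\FF)$, since $\hh(P_n)/h_n=1$. On the other hand, $\mu(P)\in\FF^g$ by Lemma \ref{manin}(ii).

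Let $Y\subseteq X_\FF$ be the smallest closed subvariety over $\FF$ containing $P$. It is geometrically irreducible and has positive dimension. Embed $\overline K^*$ into a sufficiently saturated and homogeneous differentially closed field $\UU$. The set
\[
\{Q\in Y(\UU)\mid\mu(Q)=\mu(P)\}=Y(\UU)\cap(P+\ker\mu)
\]
is invariant under all differential automorphisms of $\UU$ over $\FF$. Its Zariski closure is therefore defined over $\FF$. It contains $P$, so it equals $Y$.

The isogeny factors of $A_\UU$ are defined over $\overline K$, and the field of constants of $\overline K$ is $\CC$. So none of them has constant moduli, and Theorem \ref{buium} applies to $Y-P$. We get $Y=P+A_1$ for a non-zero abelian subvariety $A_1$, necessarily defined over $\overline K$.

The condition $Q+A_1\subseteq X$ defines a closed subvariety of $A_{\overline K}$. It holds for $P$, hence for almost all $P_n$. This contradicts $P_n\in X^\circ$.
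\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $Y$ be an irreducible component of the Zariski closure of $X\cap A(\Omega_s)$, and let $G\subseteq A_{\overline K}$ be its stabiliser. As in subsection \ref{setting}, we may assume that both are defined over $K$. The abelian variety $A':=A/G$ has no isotrivial factors. Its subvariety $Y':=Y/G$ has trivial stabiliser and a Zariski dense set of $\Omega_s$-points.

By Proposition \ref{bounded} and Theorem \ref{A}, the dense open subset $(Y')^\circ$ contains only finitely many points of $A'(\Omega_s)$. Hence $Y'$ is a point, and $Y$ is a translate of an abelian subvariety.
\end{proof}

\subsection{Application: integral points and ramified covers}

Since Theorem \ref{count} involves only a partial height, it can be combined directly with Brody's lemma, as in \cite{XY}.

\begin{thrm}\label{hyperbolic}
Let $\mathcal X\to\A$ be a finite morphism and $\mathcal D\subset\mathcal X$ an effective Cartier divisor, possibly empty. Suppose that for every $u\in U$ all holomorphic maps from $\CC$ to $\mathcal X_u\setminus\mathcal D_u$ and to $\mathcal D_u$ are constant. Then only finitely many $\Omega_s$-points of the generic fibre of $\mathcal X\to U$ have closure disjoint from $\mathcal D$.
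\end{thrm}
\begin{proof}
Such a point gives a holomorphic map $\HH\to\mathcal X\setminus\mathcal D$ over $U$. The family of these maps is invariant under $\Gamma$. We claim that their derivatives are uniformly bounded on $\overline{D''}$.

Otherwise, since $\mathcal X\to U$ is projective, Brody's reparametrisation \cite{Bro} produces a non-constant holomorphic map from $\CC$ to a fibre $\mathcal X_u$. By Hurwitz's theorem its image either avoids $\mathcal D$ or is contained in it. Both cases are excluded.

The Betti form is smooth, so the images of our points in $A(\Omega_s)$ have bounded partial height $h_W$. There are finitely many of them by Theorem \ref{count}, and the map $\mathcal X\to\A$ has finite fibres.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
\textit{(i)}. By Theorem \ref{A}, the group $A(\Omega_s)$ is countable and its torsion subgroup is finite. Let $\Lambda$ be a subgroup of finite rank in the torsion-free quotient. The quadratic form $\hh$ is positive definite on $\Lambda\otimes\R$, and each ball contains finitely many elements of $\Lambda$. So $\Lambda$ is a lattice. By Pontryagin's criterion the torsion-free quotient is free, and hence the torsion subgroup splits off.

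\textit{(ii)}. Enlarge $S$ as in subsection \ref{setting}, and apply Theorem \ref{hyperbolic} to $\mathcal X=\A$ and its zero section. The hypothesis holds by Picard's theorem.
\end{proof}

\section{Conclusion}\label{conclusion}

Three questions remain.

\medskip
\textbf{1. Finite generation.} Suppose that $A(\Omega_s)$ contains $r$ independent points of height at most $H$. Their $2^r$ partial sums have height at most $r^2H$, so Theorem \ref{A} gives $r\le(\log H)^{C}$. Infinite rank is thus possible only if the heights of independent points grow faster than any polynomial in their number.

\begin{quest}
Is $A(\Omega_s)$ finitely generated for every $s$? Equivalently, can the bound in Theorem \ref{A} be replaced by $H^a$?
\end{quest}

\textbf{2. Isotrivial factors.} For a constant abelian variety $A_0$ the bundle $E$ is flat, and inequality (\ref{curvature}) is not available. Moreover, a non-constant point can be divided by every integer in $A_0(\Omega_1)$, so the Northcott property fails even modulo constants. This does not contradict the expected form of (ML).

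\begin{quest}
Let $Y$ be a smooth projective complex curve of genus at least two. Is $Y(\Omega_s)\setminus Y(\CC)$ finite?
\end{quest}

\textbf{3. Solvable towers.} We used polynomial growth to turn a bound on the height into pointwise bounds on $d\sigma$. In a solvable tower this step loses much more.

\begin{quest}
Does the Northcott property hold over the maximal subextension of $\Omega$ that is solvable of a given derived length?
\end{quest}

\end{document}
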